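\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Diss}{Diss}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rs}{\mathbb{R}^{n\times n}_{\mathrm{s}}}
\newcommand{\Rsd}{\mathbb{R}^{n\times n}_{\mathrm{s,d}}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakc}{\rightharpoonup}
\newcommand{\ba}{\mathbf{a}}
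\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}

\title{Localization of peridynamic elastoplasticity: \\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kru\v{z}\'ik, Mora-Corral, and Stefanelli proposed a peridynamic model of
linearized elastoplasticity with hardening. They showed that its quasistatic
evolution is well posed and tends to the classical one when the interaction
kernel concentrates at the origin.

We give a short, self-contained proof of both theorems. The classical evolution
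solves the nonlocal problem exactly for a slightly different load, so that
localization follows from continuous dependence on the load. The required
nonlocal Korn inequality comes from a telescoping sum. No $\Gamma$-convergence,
selection principle, or nonlocal compactness theorem is used. The argument gives
convergence in the energy norm, uniformly in time, and does not need the
monotonicity assumption on the kernels.
\end{abstract}

\maketitle

\section{Introduction}

In Peridynamics, which goes back to {\sc Silling} \cite{Silling}, strain is
measured on bonds of finite length rather than by derivatives. A basic test for
such a model is whether it returns the classical theory when the bonds become
short. For linear elasticity, a variational answer was given by {\sc Mengesha
and Du} \cite{MeDu}. The elastoplastic case is due to {\sc Kru\v{z}\'ik,
Mora-Corral, and Stefanelli} \cite{KMS}, whose model we now recall.

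The state of a body $\Omega\subset\Rn$ is a pair $q=(\bu,\bP)$, made of a
displacement and a symmetric, trace-free plastic strain. The bond from
$\bx\in\Omega$ to $\bx+\bh\in\Omega$ has direction $\be=\bh/|\bh|$ and carries
the total and elastic strains
\[
\D\bu(\bx,\bh)=\frac{(\bu(\bx+\bh)-\bu(\bx))\cdot\be}{|\bh|},\qquad
\mathcal{E}q(\bx,\bh)=\D\bu(\bx,\bh)-\bP(\bx)\be\cdot\be .
\]
Given an interaction kernel $\rho$, let $\mathfrak{D}_\rho\bu(\bx)$ and
$\mathfrak{E}_\rho q(\bx)$ be the integrals of these two strains over
$\bh\in\Omega-\bx$ with respect to $\rho(\bh)\dd\bh$. Under a body force
$\bb(t)$, the energy is
\begin{equation}\label{eq:F}
F_\rho(q,t)=\beta\int_\Omega(\mathfrak{D}_\rho\bu)^2\dd\bx
+\alpha\int_\Omega\int_{\Omega-\bx}\rho(\bh)
\Big(\mathcal{E}q-\frac1n\mathfrak{E}_\rho q\Big)^2\dd\bh\dd\bx
+\gamma\int_\Omega|\bP|^2\dd\bx-\int_\Omega\bb(t)\cdot\bu\dd\bx ,
\end{equation}
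with $\alpha,\beta,\gamma>0$. Its local counterpart is
\begin{equation}\label{eq:F0}
F_0(q,t)=\int_\Omega\Big(\frac\lambda2(\Div\bu)^2+\mu|\nabla^s\bu-\bP|^2
+\gamma|\bP|^2-\bb(t)\cdot\bu\Big)\dd\bx,\qquad
\mu=\frac{2\alpha}{n+2},\quad\lambda=2\beta-\frac{2\mu}{n},
\end{equation}
where $\nabla^s$ is the symmetrized gradient. Both models have the dissipation
potential $H(\bP)=\sigma_y\int_\Omega|\bP|\dd\bx$, with $\sigma_y>0$, and evolve
according to
\begin{equation}\label{eq:system}
\partial_{\bu}F(q(t),t)=\bz,\qquad
\partial H(\dot\bP(t))+\partial_{\bP}F(q(t),t)\ni\bz ,
\end{equation}
for $F=F_\rho$ or $F=F_0$.

We give a new proof of the two main results of \cite{KMS}, Theorems 4.1 and 4.2
there, the second in a stronger form:
\begin{itemize}
\item {\bf (Theorem \ref{thm:wp})} Each stable initial state is the starting
point of exactly one quasistatic evolution.
\item {\bf (Theorem \ref{thm:loc})} If radial kernels $\rho_\delta$ concentrate
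at the origin and the initial states converge together with their energies, then
the nonlocal evolutions converge to the local one in the energy norm, uniformly
in time.
\end{itemize}
In \cite{KMS} the convergence is stated at each fixed time, is weak for the
plastic strain, and requires $|\bh|^{-2}\rho_\delta(\bh)$ to decrease with
$|\bh|$.

The localization proof in \cite{KMS} follows the evolutive $\Gamma$-convergence
method of \cite{MRS}. It combines the compactness theorem and the uniform Korn
inequality of \cite{MeDu}, the $\Gamma$-limit of the energies, a Helly
principle, and a mutual recovery sequence, whose treatment takes a term-by-term
analysis of the bilinear form \cite[App.\ B]{KMS}. We know of no other proof.
Here we never extract a limit from the nonlocal evolutions. We insert the local
evolution into the nonlocal problem, regard the residual as an additional load,
and show that this load is small. Only weak compactness in $L^2$ is needed for
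this. The Korn inequality can then be proved directly, by carrying the Dirichlet
condition along straight chains of equal bonds. Apart from textbook facts on
Hilbert and Sobolev spaces, the only result we quote is the classical theorem
of Korn.

Several ingredients are not new. The Hilbert-space theory in Lemmas
\ref{le:dep} and \ref{le:ex} and in the proof of Theorem \ref{thm:wp} is
classical \cite{Moreau,Krejci,HanReddy,MiRo}, and is proved here for
completeness. Deducing convergence from a stability estimate and a small residual
is the usual practice in numerical analysis; see \cite{Strang} for nonconforming
methods and \cite{HanReddy,MPPS} for rate-independent problems. Strong
convergence for quadratic rate-independent systems can also be reached through
$\Gamma$-convergence \cite{LiMi}. Lemma \ref{le:strains} is a version, for bond
strains, of arguments from \cite{BBM,Mengesha,MeDu}, and Proposition
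\ref{pr:form} extends \cite[Lemma B.1]{KMS}.

Telescoping sums and propagation from the Dirichlet set are familiar in scalar
nonlocal Poincar\'e inequalities \cite{BBM,Ponce,AMRT}; see also \cite{Foss} for
constructive proofs. In the scalar case, {\sc Ponce} \cite{Ponce} removed the
monotonicity assumption for $n\geq2$. The uniform inequalities for the strain
$\D\bu$ in \cite{MeDu,DMT} retain that assumption and are derived from
compactness. The recent Korn inequalities of \cite{HaMi,MeSc,Scott} control the
full difference quotient, for fractional or essentially monotone kernels, which
is more than we need.

Section \ref{se:setup} contains the notation and the nonlocal Korn inequality.
The residual is estimated in Section \ref{se:static}, and the two theorems are
proved in Section \ref{se:quasi}.

\section{Functional setup}\label{se:setup}

Let $\Omega\subset\Rn$ be a bounded, connected, open Lipschitz set, and let
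$\omega\subset\Omega$ be measurable with nonempty interior. We write $\Rs$ for
the symmetric matrices, $\Rsd$ for the trace-free ones among them, and
$\dev\bA=\bA-\frac1n(\tr\bA)\bI$. States belong to
\[
Q=V\times L^2(\Omega,\Rsd),\qquad
V=\{\bu\in L^2(\Omega,\Rn):\bu=\bz\text{ a.e.\ in }\omega\},
\]
and are always written $q=(\bu,\bP)$ or $w=(\bv,\bR)$. A \emph{kernel} is a
function $\rho\in L^1(\Rn,[0,\infty))$ with integral $n$. Throughout,
$\be=\bh/|\bh|$.

Bond strains are elements of
$Y_\rho=L^2(\Omega\times\Rn;\rho(\bh)\dd\bx\dd\bh)$, whose scalar product is
denoted by $\langle\cdot,\cdot\rangle$. Let $\chi(\bx,\bh)$ be $1$ if
$\bx+\bh\in\Omega$ and $0$ otherwise, and set $\D\bu=0$ where $\chi=0$. For a
matrix field $\bA$ and for $g\in Y_\rho$ define
\[
J\bA(\bx,\bh)=\bA(\bx)\be\cdot\be,\qquad
Mg(\bx,\bh)=\frac1n\int_{\Rn}\rho(\bh')g(\bx,\bh')\dd\bh',\qquad
\Pi=\chi(1-M)\chi .
\]
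Then $\|J\bA\|_{Y_\rho}\leq\sqrt n\|\bA\|_{L^2}$. Both $M$ and multiplication by
$\chi$ are orthogonal projections in $Y_\rho$, so $\Pi$ is self-adjoint with
norm at most $1$. On $X_\rho=\{q\in Q:\D\bu\in Y_\rho\}$ consider the bilinear
form
\begin{equation}\label{eq:form}
(q,w)_\rho=2n\beta\langle M\D\bu,M\D\bv\rangle
+2\alpha\langle\Pi(\D\bu-J\bP),\Pi(\D\bv-J\bR)\rangle
+2\gamma\int_\Omega\bP:\bR\dd\bx ,
\end{equation}
and put $\|q\|_\rho^2=(q,q)_\rho$. Since $\mathfrak{D}_\rho\bu=nM\D\bu$ and
$\mathfrak{E}_\rho q=nM\chi(\D\bu-J\bP)$, definition \eqref{eq:F} reads
\[
F_\rho(q,t)=\frac12\|q\|_\rho^2-\int_\Omega\bb(t)\cdot\bu\dd\bx .
\]
The identity $\D\bu=\Pi(\D\bu-J\bP)+\chi M\D\bu+\Pi J\bP$ and the triangle
inequality give
\begin{equation}\label{eq:equiv}
C^{-1}\|q\|_\rho\leq\|\D\bu\|_{Y_\rho}+\|\bP\|_{L^2}\leq C\|q\|_\rho,
\qquad C=C(n,\alpha,\beta,\gamma).
\end{equation}
We set $F_\rho=\infty$ outside $X_\rho$. By the same identity, this agrees with
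\cite{KMS}, where $\mathfrak{D}_\rho$ and $\mathfrak{E}_\rho$ are principal
values.

Like \cite[Prop.\ 2.2]{KMS}, we rely on the nonlocal Korn inequality
\begin{equation}\label{eq:K}
\|\bu\|_{L^2}\leq C\|\D\bu\|_{Y_\rho}\qquad\text{for all }\bu\in V .
\end{equation}
The operator $\D$ is closed from $L^2$ to $Y_\rho$, as one sees by passing to
a.e.\ convergent subsequences. Hence \eqref{eq:equiv} and \eqref{eq:K} make
$X_\rho$ a Hilbert space, continuously embedded in $Q$.

The local space is $X_0=\{q\in Q:\bu\in H^1(\Omega,\Rn)\}$, with
\begin{equation}\label{eq:form0}
(q,w)_0=2\int_\Omega\big(\beta\Div\bu\,\Div\bv
+\mu\dev(\nabla^s\bu-\bP):(\nabla^s\bv-\bR)+\gamma\,\bP:\bR\big)\dd\bx .
\end{equation}
Again $F_0(q,t)=\frac12\|q\|_0^2-\int_\Omega\bb(t)\cdot\bu\dd\bx$ on $X_0$, and
$F_0=\infty$ elsewhere. We use Korn's theorem \cite[Sec.\ 6.15]{Ciarlet} in the
following form. If $\bu$ and its distributional strain $\nabla^s\bu$ are in
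$L^2(\Omega)$, then $\bu\in H^1(\Omega,\Rn)$. Moreover,
$\|\bu\|_{H^1}\leq C\|\nabla^s\bu\|_{L^2}$ on any closed subspace of $H^1$ free
of nonzero infinitesimal rigid displacements, such as $V\cap H^1$. Thus
$\|\cdot\|_0$ is equivalent to the norm of $H^1\times L^2$, and $X_0$ is a
Hilbert space.

We now prove \eqref{eq:K}. For a family of kernels $\rho_\delta$ we abbreviate
the subscript $\rho_\delta$ to $\delta$. A \emph{truncated cone} is a set
$\{\bh:0<|\bh|<r,\ \be\in\Sigma\}$ with $r>0$ and $\Sigma\subset\Sn$ nonempty
and relatively open.

\begin{proposition}[Uniform nonlocal Korn inequality]\label{pr:Korn}
Assume that
\begin{equation}\label{eq:cones}
\liminf_{\delta\to0}\int_\Gamma\rho_\delta\dd\bh>0
\qquad\text{for every truncated cone }\Gamma .
\end{equation}
Then \eqref{eq:K} holds for $\rho_\delta$ for all small $\delta$, with a
constant independent of $\delta$.
\end{proposition}

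Taking a constant family, we get \eqref{eq:K} for every kernel that is positive
a.e.\ near the origin. This includes all radial kernels with
$|\bh|^{-2}\rho(\bh)$ nonincreasing in $|\bh|$.

\begin{proof}
Call an open set $U\subset\Omega$ \emph{controlled} if there is $C$ such that
$\|\bu\|_{L^2(U)}\leq C\|\D\bu\|_{Y_\delta}$ for all small $\delta$ and all
$\bu\in V$. The interior of $\omega$ is controlled. So are open subsets and
finite unions of controlled sets.

\smallskip
\emph{Step 1.} Let $U\subset\Omega$ be open and $0<\eps<|\ba|$. Suppose that the
segment $[\bx,\bx+\bk]$ lies in $\Omega$ for all $\bx\in U$ and
$\bk\in B(\ba,\eps)$, and that $U'=U+B(\ba,\eps)$ is controlled. We show that
$U$ is controlled.

Let $\Gamma$ be the truncated cone given by $r=\eps/2$ and
$\Sigma=\{\be:\big||\ba|\be-\ba\big|<\eps/2\}$. For $\bh\in\Gamma$ let
$m=\lceil|\ba|/|\bh|\rceil$, so that $m\bh\in B(\ba,\eps)$ and
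$m|\bh|\leq2|\ba|$. For $\bx\in U$ we have the telescoping identity
\[
\bu(\bx)\cdot\be=\bu(\bx+m\bh)\cdot\be
-|\bh|\sum_{j=0}^{m-1}\D\bu(\bx+j\bh,\bh).
\]
Hence $\|\bu\cdot\be\|_{L^2(U)}\leq\|\bu\|_{L^2(U')}
+2|\ba|\,\|\D\bu(\cdot,\bh)\|_{L^2(\Omega)}$. Squaring and integrating in $\bh$,
\begin{equation}\label{eq:chain}
\int_U\int_\Gamma\rho_\delta(\bh)(\bu(\bx)\cdot\be)^2\dd\bh\dd\bx
\leq2n\|\bu\|_{L^2(U')}^2+8|\ba|^2\|\D\bu\|_{Y_\delta}^2 .
\end{equation}
Choose a basis $\be_1,\dots,\be_n\in\Sigma$ of $\Rn$ and $c>0$ with
$\max_j|\bp\cdot\be_j|\geq2c|\bp|$ for all $\bp\in\Rn$. For each $\bp$ we have
$|\bp\cdot\be|\geq c|\bp|$ on one of the $n$ truncated cones
$\Gamma\cap\{|\be-\be_j|<c\}$. By \eqref{eq:cones}, the left-hand side of
\eqref{eq:chain} is therefore at least $c'\|\bu\|^2_{L^2(U)}$ for small
$\delta$, with a fixed $c'>0$. So $U$ is controlled.

\smallskip
\emph{Step 2.} Let $G$ be the union of all controlled sets, which is open and
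nonempty. Given $\bx\in\Omega\cap\overline G$, pick $\ba\neq\bz$ with
$\bx+\ba\in G$ and $|\ba|<\dist(\bx,\partial\Omega)$. For small $\eps$, Step 1
applies to $U=B(\bx,\eps)$, so $\bx\in G$. As $\Omega$ is connected, $G=\Omega$,
and every open set compactly contained in $\Omega$ is controlled.

Near a point $\bx\in\partial\Omega$, the set $\Omega$ is the region above a
Lipschitz graph. Let $\ba$ be a short vector pointing vertically upwards. For
small $\eps$, Step 1 applies to $U=\Omega\cap B(\bx,\eps)$, because
$U'\subset B(\bx+\ba,2\eps)$ is compactly contained in $\Omega$. By compactness
of $\overline\Omega$, finitely many controlled sets cover $\Omega$.
\end{proof}

\section{Static problem}\label{se:static}

In this section the kernels satisfy
\begin{equation}\label{eq:conc}
\rho_\delta\text{ is radial},\qquad
\lim_{\delta\to0}\int_{\{|\bh|\geq r\}}\rho_\delta\dd\bh=0
\quad\text{for all }r>0 .
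\end{equation}
Limits may be taken along any sequence $\delta\to0$, and constants do not depend
on $\delta$. The integral in \eqref{eq:cones} tends to $n|\Sigma|/|\Sn|$, so
Proposition \ref{pr:Korn} and \eqref{eq:equiv} give, for small $\delta$,
\begin{equation}\label{eq:coerc}
\|\bu\|_{L^2}+\|\bP\|_{L^2}+\|\D\bu\|_{Y_\delta}\leq C\|q\|_\delta
\qquad\text{for all }q\in X_\delta .
\end{equation}
For $\bA\in\Rs$, the formula for the fourth moments of the sphere yields
\[
\LL\bA:=n\fint_{\Sn}(\bA\be\cdot\be)\,\be\otimes\be\dd\be
=\frac{2\bA+(\tr\bA)\bI}{n+2}.
\]
In particular $\LL\bI=\bI$, $\alpha\LL=\mu\,\mathrm{id}$ on $\Rsd$, and $\LL$ is
invertible on $\Rs$. Since $\rho_\delta$ is radial, all
$\bA,\bA'\in L^2(\Omega,\Rs)$ satisfy
\begin{equation}\label{eq:radial}
MJ\bA=\frac1n\tr\bA,\qquad(1-M)J\bA=J\dev\bA,\qquad
\langle J\bA,J\bA'\rangle=\int_\Omega\LL\bA:\bA'\dd\bx .
\end{equation}

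\subsection{Convergence of the bilinear form}

We write $g_\delta\approx g'_\delta$ if
$\|g_\delta-g'_\delta\|_{Y_\delta}\to0$. This relation is preserved by $\chi$,
$M$, and $\Pi$.

\begin{lemma}[Convergence of the strains]\label{le:strains}
The following hold.
\begin{enumerate}[a)]
\item If $\bA\in L^2(\Omega,\Rs)$, then $\chi J\bA\approx J\bA$. If
$\bu\in H^1(\Omega,\Rn)$, then $\|\D\bu\|_{Y_\delta}\leq C\|\bu\|_{H^1}$ and
$\D\bu\approx J\nabla^s\bu$.
\item If $\bv_\delta\weakc\bv$ in $L^2(\Omega,\Rn)$ and
$\|\D\bv_\delta\|_{Y_\delta}\leq C$, then $\bv\in H^1(\Omega,\Rn)$ and
\[
\langle J\bA,\D\bv_\delta\rangle\to\int_\Omega\LL\bA:\nabla^s\bv\dd\bx
\qquad\text{for all }\bA\in L^2(\Omega,\Rs).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{a)} Extend $\bu$ to $H^1(\Rn,\Rn)$ by a bounded extension operator. Then
\[
\D\bu(\bx,\bh)=\chi(\bx,\bh)\int_0^1
\nabla^s\bu(\bx+\theta\bh)\be\cdot\be\dd\theta ,
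\]
which gives the bound. The $L^2(\Omega)$ norms of $(1-\chi)J\bA(\cdot,\bh)$ and
of $(\D\bu-\chi J\nabla^s\bu)(\cdot,\bh)$ are bounded in $\bh$. They tend to $0$
as $\bh\to\bz$, by dominated convergence and by continuity of translations,
respectively. Square them, integrate against $\rho_\delta$, and use
\eqref{eq:conc}.

\emph{b)} First let $\bA\in C_c^\infty(\Omega,\Rs)$, extended by zero, and
$r=\dist(\supp\bA,\partial\Omega)$. For $|\bh|<r$, a change of variables and
Taylor's formula give, uniformly in $\delta$,
\[
\int_\Omega J\bA\;\D\bv_\delta\dd\bx
=\int_\Omega(\bv_\delta(\bx)\cdot\be)
\frac{(\bA(\bx-\bh)-\bA(\bx))\be\cdot\be}{|\bh|}\dd\bx
=-\int_\Omega(\bv_\delta\cdot\be)\,\partial_{\be}(\bA\be\cdot\be)\dd\bx
+O(|\bh|).
\]
By Cauchy--Schwarz, the bonds with $|\bh|\geq r$ contribute at most
$C\|\bA\|_{L^2}(\int_{\{|\bh|\geq r\}}\rho_\delta)^{1/2}$ to
$\langle J\bA,\D\bv_\delta\rangle$. Integrating against $\rho_\delta$ and using
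\eqref{eq:conc}, we find
\[
\langle J\bA,\D\bv_\delta\rangle\to
-n\int_\Omega\fint_{\Sn}(\bv\cdot\be)\,\partial_{\be}(\bA\be\cdot\be)
\dd\be\dd\bx=-\int_\Omega\bv\cdot\Div(\LL\bA)\dd\bx .
\]
The left-hand side is bounded in modulus by $C\|\bA\|_{L^2}$. As $\LL$ is
invertible, it follows that $\nabla^s\bv\in L^2$, and $\bv\in H^1$ by Korn's
theorem. An integration by parts proves the claim for test functions $\bA$. The
same uniform bound extends it to $L^2$ by density.
\end{proof}

By part \emph{a)} and \eqref{eq:equiv}, we have $X_0\subset X_\delta$ and
$\|q\|_\delta\leq C\|q\|_0$.

\begin{proposition}[Convergence of the bilinear form]\label{pr:form}
Let $w_\delta\in X_\delta$ satisfy $\|w_\delta\|_\delta\leq C$ and
$w_\delta\weakc w$ in $Q$. Then $w\in X_0$, and
$(q,w_\delta)_\delta\to(q,w)_0$ for every $q\in X_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:coerc}, Lemma \ref{le:strains}.b applies to $\bv_\delta$, so
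$w\in X_0$. Lemma \ref{le:strains}.a and \eqref{eq:radial} show that
$\Pi J\bA\approx J\dev\bA$ for every $\bA\in L^2(\Omega,\Rs)$, and hence that
\[
nM\D\bu\approx J\big((\Div\bu)\bI\big),\qquad
\Pi^2(\D\bu-J\bP)\approx J\bE,\qquad\text{where }\bE=\dev(\nabla^s\bu-\bP).
\]
In \eqref{eq:form}, move the self-adjoint operators $M$ and $\Pi$ to the first
factors. Since $\D\bv_\delta$ and $J\bR_\delta$ are bounded in $Y_\delta$, we
obtain
\[
\frac12(q,w_\delta)_\delta
=\big\langle J\big(\beta(\Div\bu)\bI+\alpha\bE\big),\D\bv_\delta\big\rangle
-\alpha\langle J\bE,J\bR_\delta\rangle
+\gamma\int_\Omega\bP:\bR_\delta\dd\bx+o(1).
\]
By Lemma \ref{le:strains}.b and \eqref{eq:radial}, this tends to
\[
\int_\Omega\Big(\big(\beta(\Div\bu)\bI+\mu\bE\big):\nabla^s\bv
-\mu\,\bE:\bR+\gamma\,\bP:\bR\Big)\dd\bx=\frac12(q,w)_0 .\qedhere
\]
\end{proof}

\subsection{The residual}

For $q\in X_0$ and $\bb\in L^2(\Omega,\Rn)$, define
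$r_\delta(q,\bb)\in X_\delta$ by
\begin{equation}\label{eq:res}
(r_\delta(q,\bb),w)_\delta=(q,w)_\delta-(q,(\bz,\bR))_0
-\int_\Omega\bb\cdot\bv\dd\bx\qquad\text{for all }w=(\bv,\bR)\in X_\delta .
\end{equation}
The map $r_\delta$ is linear, and \eqref{eq:coerc} gives
\begin{equation}\label{eq:resbound}
\|r_\delta(q,\bb)\|_\delta\leq C(\|q\|_0+\|\bb\|_{L^2}).
\end{equation}
We say that $(q,\bb)$ is \emph{in equilibrium} if
$(q,(\bv,\bz))_0=\int_\Omega\bb\cdot\bv\dd\bx$ for all $\bv\in V\cap H^1$. Such
pairs form a closed linear subspace of $X_0\times L^2(\Omega,\Rn)$.

\begin{lemma}[Consistency]\label{le:cons}
If $(q,\bb)$ is in equilibrium, then $\|r_\delta(q,\bb)\|_\delta\to0$.
\end{lemma}

\begin{proof}
Put $w_\delta=r_\delta(q,\bb)$. By \eqref{eq:resbound} and \eqref{eq:coerc},
every sequence $\delta\to0$ has a subsequence along which $w_\delta\weakc w$ in
$Q$. Test \eqref{eq:res} with $w_\delta$. Proposition \ref{pr:form} gives
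$w\in X_0$ and
\[
\|w_\delta\|_\delta^2\to(q,w)_0-(q,(\bz,\bR))_0-\int_\Omega\bb\cdot\bv\dd\bx
=(q,(\bv,\bz))_0-\int_\Omega\bb\cdot\bv\dd\bx=0 .\qedhere
\]
\end{proof}

\section{Quasistatic evolution}\label{se:quasi}

Fix $\bb\in W^{1,1}(0,T;L^2(\Omega,\Rn))$. We treat both models at once. Let
$(X,F)$ be either $(X_0,F_0)$, or $(X_\rho,F_\rho)$ for a kernel satisfying
\eqref{eq:K}, and drop the subscript from the norm and scalar product. We view
$H(q):=H(\bP)$ as a continuous seminorm on $X$. The force is represented by
$f\in W^{1,1}(0,T;X)$, where $(f(t),w)=\int_\Omega\bb(t)\cdot\bv\dd\bx$, so that
$F(q,t)=\frac12\|q\|^2-(f(t),q)$.

As in \cite{KMS}, a state $q\in X$ is \emph{stable} at time $t$ if
$F(q,t)\leq F(\widehat q,t)+H(\widehat q-q)$ for all $\widehat q\in Q$. A
\emph{quasistatic evolution} is a map $q:[0,T]\to X$ such that, for every $t$,
the state $q(t)$ is stable and
\begin{equation}\label{eq:balance}
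F(q(t),t)+\Diss_{[0,t]}(q)=F(q(0),0)-\int_0^t(\dot f,q)\dd\tau .
\end{equation}
Here $\Diss_{[0,t]}(q)$ is the supremum of $\sum_iH(q(t_i)-q(t_{i-1}))$ over all
partitions of $[0,t]$.

The set $K=\{\xi\in X:(\xi,w)\leq H(w)\text{ for all }w\in X\}$ is closed and
bounded. We have
\begin{equation}\label{eq:expand}
F(q+w,t)-F(q,t)+H(w)=\frac12\|w\|^2+H(w)-(f(t)-q,w).
\end{equation}
Scaling $w$ shows that $q$ is stable at time $t$ if and only if $f(t)-q\in K$.
Since $H$ is a seminorm, $\xi\in\partial H(w)$ means that $\xi\in K$ and
$(\xi,w)=H(w)$. Consequently,
\begin{equation}\label{eq:mono}
(\xi-\xi',w)\geq0\qquad\text{whenever }\xi\in\partial H(w)\text{ and }\xi'\in K.
\end{equation}
For an arbitrary load $f\in W^{1,1}(0,T;X)$, we call $q\in W^{1,1}(0,T;X)$ a
\emph{strong solution} if
\begin{equation}\label{eq:strong}
f(t)-q(t)\in K\ \text{ for all }t,\qquad
(f-q,\dot q)=H(\dot q)\ \text{ a.e.\ in }(0,T).
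\end{equation}
This says that $f-q\in\partial H(\dot q)$ a.e. For the load given by $\bb$, it
is system \eqref{eq:system}.

\begin{lemma}[Continuous dependence]\label{le:dep}
If $q_1$ and $q_2$ are strong solutions for the loads $f$ and $f+r$, then
\[
\max_{t\in[0,T]}\|q_1(t)-q_2(t)\|
\leq\|q_1(0)-q_2(0)\|+2\|r(0)\|+2\int_0^T\|\dot r\|\dd t .
\]
\end{lemma}

\begin{proof}
Let $\eta=(f+r-q_2)-(f-q_1)=r+q_1-q_2$. Two uses of \eqref{eq:mono} give
$(\eta,\dot q_1-\dot q_2)\leq0$, so
$\frac12\frac{\mathrm d}{\mathrm dt}\|\eta\|^2\leq\|\eta\|\,\|\dot r\|$. Hence
$\|\eta(t)\|\leq\|\eta(0)\|+\int_0^T\|\dot r\|\dd\tau$. The claim follows from
$q_1-q_2=\eta-r$.
\end{proof}

We shall also use that every $q\in W^{1,1}(0,T;X)$ satisfies
\begin{equation}\label{eq:AC}
\Diss_{[0,t]}(q)=\int_0^tH(\dot q)\dd\tau,\qquad
\int_0^t(f-q,\dot q)\dd\tau=F(q(0),0)-F(q(t),t)-\int_0^t(\dot f,q)\dd\tau .
\end{equation}
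The first identity follows from Jensen's inequality and the $W^{1,1}$
convergence of piecewise affine interpolants. The second is the chain rule.

\subsection{Incremental minimization}

Strong solutions are obtained by the usual time-stepping scheme.

\begin{lemma}[Existence]\label{le:ex}
If $f(0)-\overline q\in K$, there is a strong solution with $q(0)=\overline q$.
\end{lemma}

\begin{proof}
Let $t_i=iT/N$ and $q^0=\overline q$, and let $q^i$ minimize the continuous,
convex, coercive functional $F(\cdot,t_i)+H(\cdot-q^{i-1})$. Put
$\xi^i=f(t_i)-q^i$. Then $\xi^0\in K$ and $\xi^i\in\partial H(q^i-q^{i-1})$ for
$i\geq1$. By \eqref{eq:mono} we have $(\xi^i-\xi^{i-1},q^i-q^{i-1})\geq0$,
whence
\begin{equation}\label{eq:step}
\|q^i-q^{i-1}\|\leq\|f(t_i)-f(t_{i-1})\|.
\end{equation}
Let $q_N$ be the piecewise affine interpolant of the $q^i$, and let
$\xi_N=\xi^i$ on $(t_{i-1},t_i]$. Then $\xi_N\in\partial H(\dot q_N)$ a.e., and
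\[
\int_0^T\|\dot q_N\|\dd t\leq\Lambda:=\int_0^T\|\dot f\|\dd t,\qquad
\|\xi_N-(f-q_N)\|\leq\eps_N:=2\max_i\int_{t_{i-1}}^{t_i}\|\dot f\|\dd t\to0 .
\]
Integrating the inequality $(\xi_N-\xi_{N'},\dot q_N-\dot q_{N'})\geq0$, we get
$\frac12\|q_N(t)-q_{N'}(t)\|^2\leq2\Lambda(\eps_N+\eps_{N'})$. Thus $q_N$
converges uniformly to some $q$, and $f-q\in K$ because $K$ is closed. By
\eqref{eq:step}, $\|q(t)-q(s)\|\leq\int_s^t\|\dot f\|\dd\tau$ for $s<t$, so
$q\in W^{1,1}(0,T;X)$. As $\Diss$ is lower semicontinuous under pointwise
convergence, the two identities in \eqref{eq:AC} yield
\[
\int_0^TH(\dot q)\dd t\leq\liminf_{N\to\infty}\int_0^T(\xi_N,\dot q_N)\dd t
=\lim_{N\to\infty}\int_0^T(f-q_N,\dot q_N)\dd t=\int_0^T(f-q,\dot q)\dd t .
\]
Since $(f-q,\dot q)\leq H(\dot q)$ a.e., equality holds a.e.
\end{proof}

\subsection{Well-posedness of the evolution}

We can now prove the first main result.

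\begin{theorem}[Well-posedness]\label{thm:wp}
Let $\rho$ satisfy \eqref{eq:K}, let $\bb\in W^{1,1}(0,T;L^2(\Omega,\Rn))$, and
let $\overline q$ be stable for $F_\rho$ at time $0$. Then there is exactly one
quasistatic evolution with $q(0)=\overline q$, and it is a strong solution. The
same holds for $F_0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{le:dep} and \ref{le:ex}, there is exactly one strong solution
starting from $\overline q$. By \eqref{eq:AC}, a map in $W^{1,1}(0,T;X)$ is a
strong solution if and only if it is a quasistatic evolution. It remains to show
that every quasistatic evolution $q$ is absolutely continuous.

Since $f-q\in K$, the map $q$ is bounded. Let $s<t$. Using \eqref{eq:expand}
with the stability of $q(s)$, and then \eqref{eq:balance} at times $s$ and $t$,
we find
\[
\frac12\|q(t)-q(s)\|^2\leq F(q(t),s)-F(q(s),s)+H(q(t)-q(s))
\leq\int_s^t(\dot f(\tau),q(t)-q(\tau))\dd\tau .
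\]
Apply this with every $s'\in[s,t]$ in place of $s$. The finite number
$m=\sup_{s'\in[s,t]}\|q(t)-q(s')\|$ then satisfies
$\frac12m^2\leq m\int_s^t\|\dot f\|\dd\tau$. Hence
$\|q(t)-q(s)\|\leq2\int_s^t\|\dot f\|\dd\tau$.
\end{proof}

\begin{remark}
Proposition \ref{pr:Korn} verifies \eqref{eq:K} for the usual kernels. In
\cite{KMS} the inequality is quoted from \cite{MeDu} rather than listed as a
hypothesis. Listing it loses nothing, because the conclusion of Theorem
\ref{thm:wp} implies it. Indeed, suppose that for each
$\bb_1\in L^2(\Omega,\Rn)$ there is an evolution starting from $0$ under the
force $t\bb_1/T$. Stability at time $T$ gives
$|\int_\Omega\bb_1\cdot\bv\dd\bx|=|(q(T),(\bv,\bz))_\rho|
\leq C(\bb_1)\|\D\bv\|_{Y_\rho}$ whenever $(\bv,\bz)\in X_\rho$. The uniform
boundedness principle then yields \eqref{eq:K}.
\end{remark}

\subsection{Localization limit}

Under \eqref{eq:conc}, Theorem \ref{thm:wp} applies to $\rho_\delta$ for all
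small $\delta$. We write $f_\delta$ and $f_0$ for the representatives of $\bb$
in $X_\delta$ and $X_0$.

\begin{theorem}[Localization]\label{thm:loc}
Let the kernels $\rho_\delta$ satisfy \eqref{eq:conc}, and let
$\bb\in W^{1,1}(0,T;L^2(\Omega,\Rn))$. Let $\overline q_\delta$ be stable for
$F_\delta$ at time $0$, and assume that
\[
\overline q_\delta\weakc\overline q_0\ \text{ in }Q,\qquad
F_\delta(\overline q_\delta,0)\to F_0(\overline q_0,0).
\]
Then $\overline q_0$ is stable for $F_0$ at time $0$, and the quasistatic
evolutions $q_\delta$ and $q_0$ starting from $\overline q_\delta$ and
$\overline q_0$ satisfy
\[
\lim_{\delta\to0}\ \max_{t\in[0,T]}\|q_\delta(t)-q_0(t)\|_\delta=0 .
\]
In particular, $\bu_\delta\to\bu_0$ and $\bP_\delta\to\bP_0$ strongly in $L^2$,
uniformly on $[0,T]$.
\end{theorem}

\begin{proof}
\emph{Step 1: the initial states.} Stability of $\overline q_\delta$ means that
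\begin{equation}\label{eq:stab0}
\int_\Omega\bb(0)\cdot\bv\dd\bx-(\overline q_\delta,w)_\delta\leq H(\bR)
\qquad\text{for all }w\in X_\delta .
\end{equation}
The choice $w=-\overline q_\delta$ and \eqref{eq:coerc} give
$\|\overline q_\delta\|_\delta\leq C$. By Proposition \ref{pr:form},
$\overline q_0\in X_0$ and we can pass to the limit in \eqref{eq:stab0} for each
$w\in X_0$. So $\overline q_0$ is stable. The convergence of the energies gives
$\|\overline q_\delta\|_\delta\to\|\overline q_0\|_0$, and Proposition
\ref{pr:form} yields
\begin{equation}\label{eq:init}
\|\overline q_\delta-\overline q_0\|_\delta^2
=\|\overline q_\delta\|_\delta^2-2(\overline q_0,\overline q_\delta)_\delta
+(\overline q_0,\overline q_0)_\delta\to0 .
\end{equation}

\smallskip
\emph{Step 2: $q_0$ solves a nonlocal problem.} Test the first condition in
\eqref{eq:strong} for $q_0$ with $\pm(\bv,\bz)$. This shows that
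$(q_0(t),\bb(t))$ is in equilibrium for all $t$. By linearity, so is
$(\dot q_0(t),\dot\bb(t))$ for a.e.\ $t$. Put $r(t)=r_\delta(q_0(t),\bb(t))$.
Both $q_0$ and $r$ belong to $W^{1,1}(0,T;X_\delta)$, and \eqref{eq:res} gives
\[
(f_\delta+r-q_0,w)_\delta=-(q_0,(\bz,\bR))_0=(f_0-q_0,(\bz,\bR))_0\leq H(\bR)
\qquad\text{for all }w\in X_\delta .
\]
For $w=\dot q_0$ equality holds a.e., since equilibrium and \eqref{eq:strong}
imply
\[
(f_0-q_0,(\bz,\dot\bP_0))_0=(f_0-q_0,\dot q_0)_0=H(\dot\bP_0).
\]
Thus $q_0$ is a strong solution in $X_\delta$ for the load $f_\delta+r$.

\smallskip
\emph{Step 3: comparison.} By Lemma \ref{le:dep} in $X_\delta$,
\[
\max_{t\in[0,T]}\|q_\delta(t)-q_0(t)\|_\delta
\leq\|\overline q_\delta-\overline q_0\|_\delta
+2\|r_\delta(\overline q_0,\bb(0))\|_\delta
+2\int_0^T\|r_\delta(\dot q_0,\dot\bb)\|_\delta\dd t .
\]
The first term tends to $0$ by \eqref{eq:init}, and the second by Lemma
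\ref{le:cons}. The third tends to $0$ by Lemma \ref{le:cons},
\eqref{eq:resbound}, and dominated convergence. The last assertion of the
theorem follows from \eqref{eq:coerc}.
\end{proof}

\end{document}
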